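\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ab}{^{\mathrm{ab}}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\Section}[2]{\par\bigskip\bigskip{\large #1\,. \ {\sc #2}}\par\nopagebreak}
\newenvironment{stm}[1]{\begin{description}\item[{\normalfont\scshape #1.}]\itshape}{\end{description}}

\begin{document}
\title{The Swan subgroup of a finite group and\\ ray class groups of abelian number fields}
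\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\begin{minipage}{12.5cm}\small
{\sc Abstract.} The Swan subgroup of the projective class group of $\Z G$ has been known for $p$-groups $G$ since Taylor's work of 1978. Here it is determined for every finite group, in terms of units of abelian number fields. Its $p$-part is described by one condition for each conjugacy class of elements $s$ of order prime to $p$. Unless the centralizer of $s$ has a cyclic Sylow $p$-subgroup or, for $p=2$, one of maximal class, this condition is a single congruence in the field of character values at $s$. Closed formulas follow for many nilpotent groups.
\end{minipage}\end{center}
\bigskip

Fix a finite group $G$ and write $\Sigma_G$ for the sum of its elements. If $r$ is a positive integer prime to $|G|$, the ideal $(r,\Sigma_G)$ of $\Z G$ is projective. Swan [Sw] showed that its class $[r]$ defines a homomorphism
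$$(\Z/|G|)^\times\longrightarrow\Cl(\Z G)\,,\qquad r\mapsto[r]\,.$$
The image is the {\em Swan subgroup} $T(G)$. It is the indeterminacy of the finiteness obstruction for free actions on homotopy spheres, and it enters the homotopy classification of finite complexes with fundamental group $G$ (see [HN]). To determine $T(G)$ means to decide for which $r$ the module $(r,\Sigma_G)$ is stably free.

For cyclic groups $T(G)=0$ [Sw]. Ullom [Ul] proved that $T(G)$ is always killed by the Artin exponent of $G$, hence by $|G|$. His conjecture on $p$-groups was settled by Taylor [T1]: $T(G)$ has order $|G|/p$ if $p$ is odd and $G$ is not cyclic, and order $|G|/4$ if $p=2$ and $G$ is neither cyclic nor of maximal class. Outside prime power order there are results on particular families [Ul, O1, BM], and there is an algorithm which treats one group at a time [BB]. The recent paper [SS] deals with group rings whose units are almost trivial; it includes Rich's value of $T(G)$ for $G=C_3^n\times C_2^m$. We know of no general description in the literature, even for abelian groups.

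This paper gives one for all $G$. Let $p$ divide $|G|$ and let $s\in G$ have order $d$ prime to $p$. Let $P_s$ be a Sylow $p$-subgroup of the centralizer of $s$, let $K_s\subset\Q(\zeta_d)$ be the field generated by the character values $\chi(s)$, and let $\fd$ be the product of the prime ideals of $\Z[\zeta_d]$ dividing $d$. Call a $p$-group {\em exceptional} if it is cyclic of order at least $p^2$, or if $p=2$ and it is dihedral, semidihedral or generalized quaternion of order at least $8$. We prove that the $p$-part of $[r]$ vanishes exactly when $r$ satisfies one condition for each $s$. If $P_s$ is not exceptional, the condition reads
$$r^m\equiv\varepsilon\mod |P_s|\,\fd\qquad\mbox{for a unit $\varepsilon$ of $K_s$ and some $m$ prime to $p$.}\leqno(\ast)$$
Thus only the order of $P_s$ matters. For exceptional $P_s$ the condition is a congruence in commutative group rings over $\Z[\zeta_d]$; we do not reduce it to a single field. Taylor's orders are the case $s=1$ of $(\ast)$.

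In \S1 we collect the quoted results. In \S2 the class $[r]$ is split into pieces indexed by the elements $s$; splittings of this kind occur in [Le] and [O2, Chapter 11]. In \S3 we derive $(\ast)$ from the integral logarithm. Evaluating the logarithm at the regular character and counting the solutions of $x^p=1$ is Taylor's method. The additional points are that the resulting congruence can be read in a global ray class group, and that it is then the only obstruction. The exceptional groups and the complete theorem are in \S4. In \S5 we compute $T(G)$ for several classes of groups, and we show that the units cannot be removed from the answer.

\Section{1}{Notation and quoted results}

Throughout, $p$ is a prime dividing $|G|$, and a subscript $p$ on a finite abelian group denotes its $p$-part. Let $E\subset\mathbb C$ be the field of $|G|$-th roots of unity, $\fO$ its ring of integers, $\Omega=\Gal(E/\Q)$, and $U_q=(\Z_q\otimes\fO)^\times$ for a prime $q$. For $H\le G$ let $R_H$ be the group of virtual characters. If $u\in(\Z_qH)^\times$ and $\chi$ is afforded by the $EH$-module $V$, then $\Det(u)(\chi)$ is the determinant of $u$ on $\Q_q\otimes V$. So $\Det(u)\in\Hom_\Omega(R_H,U_q)$. Invertible matrices yield no further determinants, because $\Z_qH$ is semilocal.

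A character is {\em symplectic} if its representation carries a non-degenerate invariant alternating form. We write $\Hom^+_\Omega$ for the $E^\times$-valued homomorphisms which are positive on all symplectic characters. It is enough to test the irreducible ones.

{\sc Fact 1.}\quad{\em Let $\Pi$ be a finite set of primes which contains those dividing $|H|$ and none dividing $r$. Then $[r]=0$ in $\Cl(\Z H)$ if and only if there is an $f\in\Hom^+_\Omega(R_H,\fO^\times)$ such that
$$[\,\chi\mapsto f(\chi)\,r^{\pr{\chi,1}}\,]\in\Det(\Z_qH)^\times\qquad\mbox{for all }q\in\Pi\,.$$
The group $\Det(\Z_qH)^\times$ is open in $\Hom_\Omega(R_H,U_q)$, and equal to it if $q\nmid|H|$.}

This is Fr\"ohlich's description of the class group, applied to a Swan module; see [Fr, I, \S2] and [CR, \S\S52, 53].

{\sc Fact 2.}\quad{\em Restriction to a subgroup takes $[r]$ to $[r]$. An element of $\Cl(\Z G)_p$ vanishes if it does so on all subgroups $Y\rtimes S$, where $Y$ is cyclic of order prime to $p$ and $S$ is a $p$-group.}

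See [Ul] for the first assertion and [La] for the second.

Next let $P$ be a $p$-group and let $W$ be the ring of integers of a finite unramified extension of $\Q_p$, with Frobenius automorphism $\varphi$. Let $W[\mathrm{cl}\,P]$ be the free $W$-module on the conjugacy classes, and put $\Phi(\sum a_gg)=\sum\varphi(a_g)g^p$. For $x\in1+\rad(WP)$ we read $\log x$ in $\Q\otimes W[\mathrm{cl}\,P]$. Then $\chi(\log x)=\log\Det(x)(\chi)$.

{\sc Fact 3.}\quad{\em $\log x-\frac1p\Phi(\log x)\in W[\mathrm{cl}\,P]$ \ for all $x\in1+\rad(WP)$.}

This is the integrality theorem of Oliver and Taylor [O2, Theorem 6.2], [T2].

{\sc Fact 4.}\quad{\em If $|P|\ge p^2$ and $P$ is not exceptional, then the number of $x\in P$ with $x^p=1$ is divisible by $p^2$.}

For odd $p$ this is Kulakoff's theorem [Hu, III, 8.8]. For $p=2$ it is due to Alperin, Feit and Thompson; see [Is, 4.9] and [Hu, III, 11.9].

We shall often use the following standard observation.

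\begin{stm}{Lemma 1.1} Let a finite group $\Delta$ act on commutative $\Z_p$-orders $\cO$ and $B$. Assume that $\cO$ has an element of trace $1$, and let $\fb\subset\rad B$ be a $\Delta$-stable ideal. Then every $\Delta$-fixed element of $1+\cO\otimes\fb$ is a $\Delta$-norm from $1+\cO\otimes\fb$.\end{stm}

Indeed, let $c$ have trace $1$ and let $x\in\cO\otimes\fb^i$ be fixed. The norm of $1+cx$ is congruent to $1+x$ modulo $\cO\otimes\fb^{2i}$. Divide by this norm and repeat. The process converges because $\fb^i\to0$.

\Section{2}{Splitting the Swan class}

Let $C=\pr s$ have order $d$ prime to $p$, and let $S$ be a $p$-subgroup of $G$ normalizing $C$. Denote by $R(C,S)\subset R_{CS}$ the span of the irreducible characters which lie over faithful characters of $C$. Since $p\nmid d$, these belong to a direct factor $\Lambda=\Lambda(C,S)$ of the ring $\Z_p[CS]$.

\begin{stm}{Definition} An $h\in\Hom_\Omega(R(C,S),E^\times)$ is adapted to $r$ if
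\begin{enumerate}
\item $\chi\mapsto h(\chi)\,r^{-\pr{\chi|_S,1}}$ \ lies in $\Hom^+_\Omega(R(C,S),\fO^\times)$,
\item $h(\chi)\equiv1$ modulo every prime of $E$ dividing $d$, for all $\chi$.
\end{enumerate}
We call $r$ admissible for $(C,S)$ if, for some $m>0$ prime to $p$, there is an $h$ which is adapted to $r^m$ and lies in $\Det\Lambda^\times$. If $S$ is a Sylow $p$-subgroup of $N_G(C)$, we say that $r$ is admissible at $s$.\end{stm}

The last notion does not depend on the choice of $S$. We may always replace $h$ by a positive power with exponent prime to $p$.

\begin{stm}{Proposition 2.1} The $p$-part of $[r]\in\Cl(\Z G)$ vanishes if and only if $r$ is admissible at every $s\in G$ of order prime to $p$.\end{stm}

{\sc Proof.} Consider first a subgroup $H=Y\rtimes S$ as in {\sc Fact 2}. We claim that the $p$-part of $[r]\in\Cl(\Z H)$ vanishes if and only if $r$ is admissible for $(C,S)$ for all $C\le Y$.

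We have $R_H=\bigoplus_{d\,\mid\,|Y|}R_d$, where $R_d$ is spanned by the irreducible characters over the characters of $Y$ of order $d$. Correspondingly $\Z_pH=\prod_d\Lambda_d$. The quotient of $Y$ of order $d$ is $S$-isomorphic to the subgroup $C$ of order $d$. This identifies $R_d$ with $R(C,S)$ and $\Lambda_d$ with $\Lambda(C,S)$.

For a prime $q$ dividing $|Y|$, let $\pi_q$ be the endomorphism of $H$ which kills the $q$-part of $Y$ and fixes both $S$ and the $q'$-part of $Y$. It acts on $R_H$ by $\chi\mapsto\chi\circ\pi_q$, and these operators are commuting idempotents. If $q\nmid d$, then $\pi_q$ is the identity on $R_d$. Otherwise it maps $R_d$ into $R_{d'}$, with $d'$ the $q'$-part of $d$. Define $\theta:R_H\to R_H$ by
$$\theta=\prod_{q\mid d}(1-\pi_q)\qquad\mbox{on }R_d\,.$$
Then $\theta-1$ is nilpotent, so $\theta$ is an $\Omega$-automorphism whose inverse is an integral polynomial in $\theta$. We apply $\theta$ to each ingredient of {\sc Fact 1}, taking for $\Pi$ the primes dividing $p|Y|$.

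{\em The prime $p$ and the global units.} Composition with the projection onto $R_d$ preserves $\Det(\Z_pH)^\times$, because $\Z_pH=\prod\Lambda_d$. So does composition with $\pi_q$, because $\Det(u)\circ\pi_q=\Det(\pi_qu)$. Both operations take symplectic characters to symplectic characters. Hence $h\mapsto h\circ\theta$ is an automorphism of $\Det(\Z_pH)^\times=\prod_d\Det\Lambda_d^\times$ and of $\Hom_\Omega^+(R_H,\fO^\times)$.

{\em The primes $q$ dividing $|Y|$.} Let $h\in\Hom_\Omega(R_H,U_q)$. The kernel of $\pi_q$ on $\Z_qH$ lies in the radical. So if $h$ is a determinant, then $h\circ(1-\pi_q)\equiv1$ modulo the primes above $q$. Conversely, assume this congruence. Then $h\circ(1-\pi_q)$ lies in a pro-$q$ group, so some $q^k$-th power of it lies in the open subgroup $\Det(\Z_qH)^\times$. Moreover $h\circ\pi_q$ is the determinant of a unit of $\Z_q[\pi_qH]$, since $q\nmid|\pi_qH|$. Thus $h^{q^k}$ is a determinant. Now $\pi_q$ kills $\theta R_d$ if $q\mid d$ and fixes it otherwise, whence
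$$(1-\pi_q)R_H=\bigoplus_{q\mid d}\theta R_d\,.$$
Up to powers prime to $p$, the condition at $q$ therefore says that $h\circ\theta\equiv1$ modulo the primes above $q$ on all $R_d$ with $q\mid d$.

{\em The exponent of $r$.} Let $\chi\in R_d$ and expand $\theta\chi$. The only term in $R_1$ is $\pm(\prod_{q\mid d}\pi_q)\chi$, and $(\prod_{q\mid d}\pi_q)\chi$ is the inflation of $\chi|_S$. So $\pr{\theta\chi,1}=\pm\pr{\chi|_S,1}$, with a sign depending only on $d$.

After composition with $\theta$, the conditions of {\sc Fact 1} for a power $r^m$ with $p\nmid m$ thus concern each $R_d$ separately. On $R_d$ they express admissibility: the sign is removed by inverting that component, and a common $m$ is obtained by taking powers. This proves the claim.

Taking $H=CS$, with $S$ a Sylow $p$-subgroup of $N_G(C)$, shows that the condition in the proposition is necessary. For the converse it remains, by {\sc Fact 2}, to see that admissibility for $(C,S)$ implies admissibility for $(C,S_0)$ when $S_0\le S$. Use $h\circ\ind_{CS_0}^{CS}$. It is a determinant if $h$ is. It is adapted to the same power of $r$, because induction preserves symplectic characters and $(\ind\chi)|_S=\ind_{S_0}^S(\chi|_{S_0})$. This completes the proof.

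\medskip
{\em From now on $S$ is a Sylow $p$-subgroup of $N_G(C)$.} Then $P=C_S(C)$ is the group $P_s$ of the introduction. Let $\zeta\in E$ be a primitive $d$-th root of unity and let $\eta$ be the character $s\mapsto\zeta$ of $C$. If $t\in S$ and $tst^{-1}=s^a$, we let $t$ act on $\Z[\zeta]$ by $\zeta\mapsto\zeta^a$. In this way $\Delta=S/P$ becomes the Sylow $p$-subgroup of $\Gal(\Q(\zeta)/K_s)\simeq N_G(C)/C_G(C)$.

Set $\cO=\Z_p\otimes\Z[\zeta]$ and $\Omega'=\Gal(E/\Q(\zeta))$. As $p$ is unramified in $\Q(\zeta)$, the ring $\cO$ has an element of $\Delta$-trace $1$. The group $S$ acts on $\cO P$ through its actions on $\cO$ and on $P$. For an $\Omega$-module $X$, the group $\Delta$ acts on $\Hom_{\Omega'}(R_P,X)$ by
$$(th)(\psi)=\omega\,h(\omega^{-1}\psi^t)\,,$$
where $\psi^t(x)=\psi(txt^{-1})$ and $\omega\in\Omega$ acts on $\zeta$ as $t$ does. The map $\Det:(\cO P)^\times\to\Hom_{\Omega'}(R_P,U_p)$ is $S$-equivariant. For $\psi\in R_P$ put $\psi^*=\ind_{C\times P}^{CS}(\eta\psi)$. Then $\pr{\psi^*|_S,1}=\pr{\psi,1}$.

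\begin{stm}{Lemma 2.2} Setting $h(\psi)=h(\psi^*)$ identifies $\Hom_\Omega(R(C,S),X)$ with $\Hom_{\Omega'}(R_P,X)^\Delta$. Under this identification
$$N_\Delta\big(\Det(\cO P)^\times\big)\ \subset\ \Det\Lambda^\times\ \subset\ \Det(\cO P)^\times\,.$$\end{stm}

By Clifford theory, the irreducible characters in $R(C,S)$ correspond to the $\Delta$-orbits of pairs $(\eta',\psi)$, with $\eta'$ a faithful character of $C$ and $\psi$ an irreducible character of $P$. The group $\Omega$ permutes the $\eta'$ transitively with stabilizer $\Omega'$. This gives the identification. Next, $\Lambda$ is a free right $\cO P$-module on representatives $t$ of $\Delta$. For $u\in\Lambda^\times$, the value $\Det(u)(\psi^*)$ is the determinant at $\psi$ of the matrix of left multiplication by $u$. This gives the second inclusion. For $u\in(\cO P)^\times$ the matrix is diagonal with entries $t^{-1}ut$, which gives the first.

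\Section{3}{The logarithmic congruence}

Assume $P\neq1$. Let $\rho$ be the regular character of $P$ and define $\beta(x)=\frac1p\rho(x^p)$. Both functions are rational valued and invariant under all automorphisms of $P$.

\begin{stm}{Lemma 3.1} $\beta$ is a virtual character, and $\pr{\beta,1}=\frac1p\,\#\{x\in P:x^p=1\}$.\end{stm}

For irreducible $\psi$ we have $\pr{\psi,\beta}=\frac1p\sum_{x^p=1}\psi(x)$, which is rational. The range of summation is stable under multiplication by a central element $z$ of order $p$. So the sum vanishes if $z\notin\ker\psi$, and it is $p$ times an algebraic integer if $z\in\ker\psi$. The lemma follows.

Let $\varphi$ be the automorphism $\zeta\mapsto\zeta^p$ of $\Z[\zeta]$. The ring $\cO$ is a product of unramified rings $W$, and $\varphi$ induces the Frobenius automorphism on each of them.

\begin{stm}{Proposition 3.2} If $|P|\ge p^2$ and $x\in1+\rad(\cO P)$, then
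$$\Det(x)(\rho)\equiv\varphi\big(\Det(x)(\beta)\big)\mod|P|\,\cO\,.$$\end{stm}

{\sc Proof.} We may replace $\cO$ by a factor $W$. Since $\rho$ and $\beta$ are rational valued,
$$w(x)=\Det(x)(\rho)\big/\varphi\big(\Det(x)(\beta)\big)$$
lies in $1+pW$. From $\rho(\Phi y)=p\,\varphi(\beta(y))$ and {\sc Fact 3} we obtain
$$\log w(x)=\rho\Big(\log x-\frac1p\Phi(\log x)\Big)\in|P|\,W\,.$$
For odd $p$ the logarithm is injective on $1+pW$, and we are done.

For $p=2$ we get $w(x)\equiv e(x)\bmod|P|W$ with a sign $e(x)=\pm1$. Here $e$ is a continuous homomorphism. It is unchanged when $W$ is enlarged, and it is invariant under the automorphisms of $W$. Filtering by the powers of the radical shows that $1+\rad(WP)$ is topologically generated by the elements $1+aj$ with $a\in W$ and $j\in\rad(\Z_2P)$. Let $W'/W$ be the unramified quadratic extension, with group $\pr\sigma$. Apply Lemma 1.1 to $W'$, $B=\Z_2[j]$ and $\fb=jB$. It gives $1+aj=y\cdot\sigma(y)$ with $y\in1+\rad(W'P)$. Hence $e(1+aj)=e(y)^2=1$, and so $e=1$.

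\begin{stm}{Proposition 3.3} If $P$ is not exceptional, then $r$ is admissible at $s$ if and only if it satisfies $(\ast)$.\end{stm}

{\sc Proof.} Let $h\in\Det\Lambda^\times$ be adapted to $r^m$, and write $h(\psi)=f(\psi)r^{m\pr{\psi,1}}$. The unit group of $\cO P/\rad(\cO P)=\cO/p$ has order prime to $p$. By Lemma 2.2 we may therefore assume, after passing to a power, that $h=\Det(x)$ with $x\in1+\rad(\cO P)$. Put $K=\Q(\zeta)^\Delta$.

If $|P|\le p$, then $f(1)$ is a unit of $K$ and $f(1)r^m=h(1)\equiv1\bmod p\,\fd$.

If $|P|\ge p^2$, then $f(\rho)$ and $f(\beta)$ are units of $K$, by the invariance of $\rho$ and $\beta$. The automorphism $\varphi$ preserves $K$ and $\fd$ and fixes $r$. With $a=\pr{\beta,1}$, Proposition 3.2 and condition 2 of the definition give
$$\frac{f(\rho)}{\varphi f(\beta)}\cdot r^{m(1-a)}=\frac{h(\rho)}{\varphi h(\beta)}\equiv1\mod|P|\,\fd\,.$$
By Lemma 3.1 and {\sc Fact 4}, $p$ divides $a$. So $m(1-a)$ is prime to $p$.

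In both cases a power of $r$ with exponent prime to $p$ is congruent to a unit of $K$ modulo $|P|\fd$. This ideal is Galois stable and $p\nmid[K:K_s]$. Taking the norm to $K_s$ yields $(\ast)$.

Conversely, assume $(\ast)$ and put $h(\psi)=(\varepsilon^{-1}r^m)^{\pr{\psi,1}}$. This function is $\Delta$-invariant and congruent to $1$ modulo $\fd$. The irreducible character $1^*$ is not symplectic, because $\pr{1^*|_S,1}=1$ is odd. So $h$ is adapted to $r^m$. If $P\ne1$, then
$$h=\Det(1+c\,\Sigma_P)\qquad\mbox{with}\qquad c=(\varepsilon^{-1}r^m-1)/|P|\in\cO^\Delta\,.$$
Lemma 1.1, with $B=\Z_p[\Sigma_P]$ and $\fb=\Z_p\Sigma_P$, shows that $1+c\Sigma_P$ is a $\Delta$-norm. If $P=1$, a power of $\varepsilon^{-1}r^m$ with exponent prime to $p$ lies in $1+p\cO$ and is a norm by the same lemma. In either case Lemma 2.2 shows that $r$ is admissible.

\Section{4}{Exceptional $P$}

An $h\in\Hom_{\Omega'}(R_P,E^\times)^\Delta$ is adapted to $r$ precisely when the following holds for every irreducible character $\psi$ of $P$: the number $h(\psi)r^{-\pr{\psi,1}}$ is a unit, it is totally positive if $\psi^*$ is symplectic, and $h(\psi)\equiv1$ modulo the primes dividing $d$. For odd $p$ the positivity can be ignored, since $h$ may be squared.

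\begin{stm}{Proposition 4.1} Let $P$ be cyclic. Then $r$ is admissible at $s$ if and only if there is an $S$-invariant $y\in\Z[\zeta][P]$ such that $\psi\mapsto\psi(y)$ is adapted to $r^m$ for some $m>0$ prime to $p$.\end{stm}

If $h$ is adapted to $r^m$, Fourier inversion gives an $S$-invariant $y\in\Z[\zeta,\frac1p][P]$ with $h(\psi)=\psi(y)$ for all irreducible $\psi$. If also $h\in\Det\Lambda^\times$, then $y\in\cO P$ by Lemma 2.2, so $y\in\Z[\zeta][P]$. Conversely, a $y$ as in the statement is a unit of $\cO P$. By Lemma 1.1 a power of it with exponent prime to $p$ is a $\Delta$-norm, and Lemma 2.2 applies.

\medskip
Now let $p=2$ and let $P$ be dihedral, semidihedral or generalized quaternion of order at least $8$. It has one or three cyclic subgroups of index $2$, so $S$ normalizes one of them, say $A=\pr a$. Pick $b\in P\setminus A$, denote conjugation by $b$ by a bar, and put $\tr(w)=w+\bar w$. For $x=x_0+x_1b$ with $x_0,x_1\in\cO A$, set
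$$N(x)=x_0\bar x_0-x_1\bar x_1b^2\,.$$
Then $\Det(x)(\ind_A^P\lambda)=\lambda(N(x))$ for every character $\lambda$ of $A$. We have $[P,P]=\pr{a^2}$, and the non-linear irreducible characters of $P$ are the $\ind_A^P\lambda$ with $\lambda^2\neq1$. So $\Det(x)$ carries the same information as the pair $(x\ab,N(x))$, where $x\ab$ is the image of $x$ in $\cO P\ab$. Let
$$\fb=\tr\big((a^2-1)\Z_2A\big)\,.$$
This is a $\Delta$-stable ideal in the radical of the ring $B=(\Z_2A)^P$. Congruences modulo a trace ideal, like the next one, go back to Wall [Wa]; for odd primes compare [RW, \S3].

\begin{stm}{Lemma 4.2} Let $u\in(\cO P\ab)^\times$ have the lift $\tilde u\in\cO P$, and let $v\in\cO A$. Then $(u,v)=(x\ab,N(x))$ for some $x\in(\cO P)^\times$ if and only if \ $v\equiv N(\tilde u)\bmod\cO\otimes\fb$.\end{stm}

The map $N$ is multiplicative and $N(\tilde u)$ is a unit of $\cO\otimes B$. So we must show that $N$ maps $1+c\,\cO P$ onto $1+\cO\otimes\fb$, where $c=a^2-1$. As $b$ inverts $a^2$, we have $c\bar c=-\tr(c)$. Hence, for $t,t'\in\cO A$,
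$$N(1+ct+ct'b)=1+\tr\big(c\,(t-t\bar t+t'\bar{t'}b^2)\big)\,.$$
Given $w\in\cO A$, choose $t'\in\cO$ whose square is congruent modulo $2$ to the augmentation of $w$. Then $w_1=w-t'^2b^2$ lies in $\rad(\cO A)$. The equation $t=w_1+t\bar t$ is solved in $\rad(\cO A)$ by iteration. For these $t,t'$ the displayed value is $1+\tr(cw)$, as required.

\begin{stm}{Proposition 4.3} In this situation $r$ is admissible at $s$ if and only if there are $S$-invariant elements $u\in\Z[\zeta][P\ab]$ and $v\in\Z[\zeta][A]$ such that
\begin{enumerate}
\item $v\equiv N(\tilde u)\mod\cO\otimes\fb$,
\item the function with values $\psi(u)$ at the linear characters $\psi$, and $\lambda(v)$ at the irreducible characters $\ind_A^P\lambda$, is adapted to an odd power of $r$.
\end{enumerate}\end{stm}

Let $h\in\Det\Lambda^\times$ be adapted to $r^m$. Fourier inversion on $P\ab$ and on $A$ gives $S$-invariant $u$ and $v$ with coefficients in $\Z[\zeta,\frac12]$, such that $\psi(u)=h(\psi)$ for all linear $\psi$ and $\lambda(v)=h(\ind_A^P\lambda)$ for all $\lambda$. By Lemmas 2.2 and 4.2 they are integral at $2$ and satisfy 1.

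Conversely, the function $h$ in 2.\ is a $\Delta$-fixed element of $\Det(\cO P)^\times$, by Lemma 4.2. After passing to an odd power, $u$ is a $\Delta$-norm by Lemma 1.1. Dividing $h$ by an element of $N_\Delta(\Det(\cO P)^\times)$, we reach a pair $(1,v_1)$ with $v_1\in(1+\cO\otimes\fb)^\Delta$. Lemma 1.1 makes $v_1$ the norm of some $v_0\in1+\cO\otimes\fb$, and $(1,v_0)$ is a determinant by Lemma 4.2. So $h\in\Det\Lambda^\times$ by Lemma 2.2.

\medskip
Propositions 2.1, 3.3, 4.1 and 4.3 together prove the main result.

\begin{stm}{Theorem} Let $G$ be a finite group, $r$ a positive integer prime to $|G|$, and $p$ a prime dividing $|G|$. The $p$-part of $[r]$ vanishes if and only if, for every $s\in G$ of order prime to $p$,
\begin{enumerate}
\item $r$ satisfies $(\ast)$, if $P_s$ is not exceptional;
\item $r$ satisfies the condition of Proposition 4.1, if $P_s$ is cyclic of order at least $p^2$;
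\item $r$ satisfies the condition of Proposition 4.3, if $P_s$ is exceptional and not cyclic.
\end{enumerate}
Since $|G|$ kills $T(G)$, the module $(r,\Sigma_G)$ is stably free exactly when this holds for all $p$ dividing $|G|$.\end{stm}

{\sc Remarks.}
\begin{enumerate}
\item Suppose that no $P_s$ is exceptional. Then $T(G)_p$ is the $p$-part of the image of $(\Z/|G|)^\times$ in the product of the ray class groups of the fields $K_s$ modulo $|P_s|(\fd\cap K_s)$.
\item For $G=C_3^n\times C_2^m$ with $n,m\ge1$, the fields are $\Q$ and $\Q(\zeta_3)$. We recover Rich's value $|T(G)|=3^{n-1}2^{m-1}$ (see [SS]).
\item Let $G$ be the quaternion group of order $24$, $p=2$, and $s$ of order $3$. Then $P$ is cyclic of order $4$. The three character values of $y$ in Proposition 4.1 are $\pm r^m\equiv1\bmod3$, then $1$, and then an even power of $2+\sqrt3$. Such a $y$ is integral exactly when $\pm r^m\equiv1\bmod4$. So the condition is $r\equiv\pm1\bmod12$, in agreement with [BM].
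\end{enumerate}

\Section{5}{Applications}

In this section $r$ has $p$-power order in $(\Z/|G|)^\times$ whenever $T(G)_p$ is discussed. The residue $-1$ always has trivial Swan class. Our first application shows that often no other non-trivial residue does.

\begin{stm}{Proposition 5.1} Let $\Pi$ be a finite set of primes and $p\in\Pi$. There is an $n_0=n_0(\Pi)$ with the following property. If all prime divisors of $|G|$ lie in $\Pi$, and if $G$ has a direct factor which is a non-exceptional $p$-group of order at least $p^{n_0}$, then
$$T(G)_p\simeq\big((\Z/|G|)^\times/\pm1\big)_p\,.$$\end{stm}

Let $q\in\Pi$, $q\ne p$. By Brumer's theorem [Br], the compact group $\Z[\zeta_q]^\times\otimes\Z_p$ embeds in the inverse limit of the groups $(\Z[\zeta_q]/p^n)^\times_p$. So we can choose $n_0\ge2$ such that every unit congruent to $1$ modulo $p^{n_0}$ has order prime to $p$ modulo $1-\zeta_q$, for all these $q$.

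The given direct factor is also a direct factor of each $P_s$, so no $P_s$ is exceptional. Let $[r]=0$. Then $(\ast)$ for $s=1$ gives $r\equiv\pm1$ modulo the $p$-part of $|G|$. The minus sign can occur only for $p=2$, and we may assume that the sign is $+$. Now $(\ast)$ for an $s$ of order $q$ gives $r\equiv1\bmod q$. As $r$ has $p$-power order, $r\equiv1\bmod|G|$.

\begin{stm}{Corollary} Every finite group is a direct factor of a finite group $G$ for which $(r,\Sigma_G)$ is stably free only when $r\equiv\pm1\bmod|G|$.\end{stm}

Take for $\Pi$ all primes up to a large bound, and multiply the given group by a large elementary abelian $p$-group for each $p\in\Pi$. All primes dividing the order of $(\Z/|G|)^\times$ then lie in $\Pi$.

\medskip
For the rest of the paper $p$ is odd. Let $q\neq p$ be a prime and let $p^a$ be the $p$-part of $q-1$. Let $F\subset\Q(\zeta_q)$ be the subfield of degree $p^a$, with ring of integers $\fO_F$ and Galois group $\Gamma$. Put $\cE=\fO_F^\times\otimes\Z_p$. Reduction modulo the prime above $q$ induces an isomorphism
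$$\cE_\Gamma\simeq(\F_q^\times)_p\,.\leqno(\dagger)$$
Indeed, the map is onto because $(1-\zeta_q^c)/(1-\zeta_q)\equiv c\bmod(1-\zeta_q)$ and $p\nmid[\Q(\zeta_q):F]$. Moreover $\cE^\Gamma=0$, and $\cE$ has Herbrand quotient $p^{-a}$ by Dirichlet's unit theorem. So $\cE_\Gamma=\hat H^{-1}(\Gamma,\cE)$ has order $p^a$.

\begin{stm}{Proposition 5.2} Let $G=P\times Q$, with $P$ a non-cyclic group of order $p^n$ and $Q\ne1$ a $q$-group. Then
$$T(G)_p\simeq\Z/p^{n-1}\times\Z/p^b\,,$$
where $p^b$ is the number of classes in $(1+p\Z)/(1+p^n\Z)$ which are congruent to a unit of $F$ modulo $p^n$. If $q\not\equiv1\bmod p^2$, then $b=a$.\end{stm}

{\sc Proof.} All $P_s$ equal $P$. For $s=1$, $(\ast)$ says that $r\equiv1\bmod p^n$. The condition for $s$ of order $q$ implies those for $s$ of order $q^j$. By taking norms, it may be tested with units of $F$. Let $\bar\cE$ be the image of $\cE$ in $U=(1+p\fO_F)/(1+p^n\fO_F)$. The theorem and $(\dagger)$ give
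$$T(G)_p\simeq\Z/p^{n-1}\times\bar\cE_\Gamma\,,$$
and $\bar\cE_\Gamma$ is cyclic. Since $\Gamma$ is cyclic, $|\bar\cE_\Gamma|=|\bar\cE^\Gamma|$. Since $p$ is unramified in $F$, we have $U^\Gamma=(1+p\Z)/(1+p^n\Z)$. This proves the formula for $b$.

For the last assertion we may assume $a=1$. It suffices to show that $\bar\cE\ne0$ for $n=2$, unless $q\equiv1\bmod p^2$. The class number of $F$ is prime to $p$ [Ws, Theorem 10.4]. So if $\bar\cE=0$, the maximal $p$-extension $L$ of $F$ in the ray class field modulo $p^2$ has $\Gal(L/F)\simeq U\simeq\F_p[\Gamma]$.

Let $I\le D\le\Gal(L/\Q)$ be the inertia and decomposition groups of a prime above $q$. Then $I$ maps isomorphically onto $\Gamma$, so $D=I\times(D\cap U)$. Hence $D\cap U\subset U^\Gamma$. The group $U^\Gamma$ lies in the commutator subgroup of $\Gal(L/\Q)$, since $U$ is free over $\F_p[\Gamma]$. Now $L$ contains the field of degree $p$ and conductor $p^2$. Both $I$ and $D\cap U$ act trivially on that field, so $q$ splits in it. This means $q\equiv1\bmod p^2$, and the proposition is proved.

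\begin{stm}{Corollary} Let $G$ be nilpotent of odd order, and assume that $q\not\equiv1\bmod p^2$ for all primes $p,q$ dividing $|G|$. Then
$$T(G)\simeq\bigoplus_p(\Z/|G|)^\times_p\,,$$
where $p$ runs through the primes at which the Sylow subgroup of $G$ is not cyclic.\end{stm}

If the Sylow $p$-subgroup $P$ is cyclic, so are all subgroups in {\sc Fact 2}, and $T(G)_p=0$ by Swan's result. Otherwise use $(\ast)$ for $s=1$, and apply Proposition 5.2 to the products of $P$ with the other Sylow subgroups.

\medskip
The final example shows that $T(G)$ depends on the arithmetic of units already for groups of square-free order.

\begin{stm}{Proposition 5.3} Fix a prime $q$ with $a=1$. Let $\ell\ne q$ run through the primes which split in $F$ and satisfy $\ell\equiv1\bmod p$, $\ell\not\equiv1\bmod p^2$. Let $G=C_q\times(C_\ell\rtimes C_p)$, with faithful action in the second factor. Then $T(G)_p\simeq\Z/p$ if every unit of $F$ is a $p$-th power modulo $\ell$, and $T(G)_p\simeq(\Z/p)^2$ otherwise. Each case occurs for a set of $\ell$ of positive density.\end{stm}

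Here $(\Z/|G|)_p^\times\simeq(\Z/p)^2$ and all $|P_s|\le p$. For $s$ of order $1$ or $q$, condition $(\ast)$ always holds, by $(\dagger)$. For $s$ of order $\ell$ the degree of $K_s$ is prime to $p$, so $(\ast)$ says that $r\equiv1\bmod\ell$. For $s$ of order $q\ell$ the field $K_s$ contains $F$, and $p\nmid[K_s:F]$.

Hence some $r\ne1$ has $[r]=0$ if and only if an element of $\cE$ has non-zero image in $\cE_\Gamma\simeq\Z/p$ and trivial image in $(\fO_F/\ell)_p^\times$. By Nakayama's lemma such an element generates $\cE$ over $\Z_p[\Gamma]$. So it exists exactly when all units are $p$-th powers modulo $\ell$, that is, when $\ell$ splits completely in $M=F(\zeta_p,(\fO_F^\times)^{1/p})$.

The extension $M/F(\zeta_p)$ is non-trivial, because $F$ has units which are not $p$-th powers and $p\nmid[F(\zeta_p):F]$. It is linearly disjoint from $F(\zeta_{p^2})/F(\zeta_p)$, because complex conjugation acts on the two Galois groups by $-1$ and $+1$, respectively. Chebotarev's density theorem now gives the last assertion.

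\bigskip\bigskip
{\large\sc References}
\small
\begin{list}{}{\leftmargin 1.4cm\labelwidth 1.1cm\itemsep 0pt}
\item[{[BB]}] Bley, W.\ and Boltje, R., {\em Computation of locally free class groups.} Algorithmic Number Theory, Lecture Notes in Computer Science {\bf 4076} (2006), 72--86
\item[{[BM]}] Bentzen, S.\ and Madsen, I., {\em On the Swan subgroup of certain periodic groups.} Math.\ Ann.\ {\bf 264} (1983), 447--474
\item[{[Br]}] Brumer, A., {\em On the units of algebraic number fields.} Mathematika {\bf 14} (1967), 121--124
\item[{[CR]}] Curtis, C.W.\ and Reiner, I., {\em Methods of Representation Theory, II.} Wiley (1987)
\item[{[Fr]}] Fr\"ohlich, A., {\em Galois Module Structure of Algebraic Integers.} Springer (1983)
\item[{[HN]}] Hofmann, T.\ and Nicholson, J., {\em Swan modules and homotopy types after a single stabilisation.} arXiv:2507.21975
\item[{[Hu]}] Huppert, B., {\em Endliche Gruppen I.} Springer (1967)
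\item[{[Is]}] Isaacs, I.M., {\em Character Theory of Finite Groups.} Academic Press (1976)
\item[{[La]}] Lam, T.-Y., {\em Induction theorems for Grothendieck groups and Whitehead groups of finite groups.} Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) {\bf 1} (1968), 91--148
\item[{[Le]}] Lenstra, H.W., {\em Grothendieck groups of abelian group rings.} J.\ Pure Appl.\ Algebra {\bf 20} (1981), 173--193
\item[{[O1]}] Oliver, R., {\em Subgroups generating $D(\Z[G])$.} J.\ Algebra {\bf 55} (1978), 43--57
\item[{[O2]}] Oliver, R., {\em Whitehead Groups of Finite Groups.} LMS Lecture Note Series {\bf 132}, Cambridge (1988)
\item[{[RW]}] Ritter, J.\ and Weiss, A., {\em Non-abelian pseudomeasures and congruences between abelian Iwasawa $L$-functions.} Pure Appl.\ Math.\ Q.\ {\bf 4} (2008), 1085--1106
\item[{[SS]}] Shani, E.\ and Srivastav, A., {\em Almost trivial units in group rings.} arXiv:2609.22560
\item[{[Sw]}] Swan, R.G., {\em Periodic resolutions for finite groups.} Ann.\ of Math.\ {\bf 72} (1960), 267--291
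\item[{[T1]}] Taylor, M.J., {\em Locally free classgroups of groups of prime power order.} J.\ Algebra {\bf 50} (1978), 463--487
\item[{[T2]}] Taylor, M.J., {\em Classgroups of Group Rings.} LMS Lecture Note Series {\bf 91}, Cambridge (1984)
\item[{[Ul]}] Ullom, S., {\em Nontrivial lower bounds for class groups of integral group rings.} Illinois J.\ Math.\ {\bf 20} (1976), 361--371
\item[{[Wa]}] Wall, C.T.C., {\em Norms of units in group rings.} Proc.\ London Math.\ Soc.\ (3) {\bf 29} (1974), 593--632
\item[{[Ws]}] Washington, L.C., {\em Introduction to Cyclotomic Fields.} 2nd edition, Springer (1997)
\end{list}

\end{document}
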